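\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\sL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of time fractional heat kernel estimates]{\bfseries
A short proof of the heat kernel estimates for time fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the two-sided estimates of Chen, Kim,
Kumagai and Wang for fundamental solutions of time fractional equations on metric
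measure spaces, in both the pure jump and the diffusion case. The inverse
subordinator at time $t$ has the law of a monotone function of a standard
exponential variable. We show that this function is comparable to
$s/\phi((1\vee s)/t)$, where $\phi$ is the Laplace exponent. All the estimates
follow by substituting it into the heat kernel of the spatial motion.

\bigskip
\noindent\textbf{Keywords:} time fractional equation; heat kernel estimates;
inverse subordinator; quantile function

\medskip
\noindent\textbf{MSC 2020:} 60J35; 60G51; 35R11; 35K08.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Let $(M,\rho)$ be a locally compact separable metric space carrying a Radon
measure $\mu$ of full support. Consider a strong Markov process $X$ on $M$ with
generator $\sL$ and a jointly measurable transition density $q(r,x,y)$ with
respect to $\mu$. Let $S$ be an independent subordinator with
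\[
\bE e^{-\lambda S_r}=e^{-r\phi(\lambda)},\qquad
\phi(\lambda)=\int_0^\infty(1-e^{-\lambda u})\,\nu(du),\qquad
\nu(0,\infty)=\infty,
\]
and put $w(t):=\nu(t,\infty)$ and $E_t:=\inf\{r>0:S_r>t\}$. The paths of $S$ are
right-continuous and strictly increasing, so
\begin{equation}\label{e:inv}
\bP(E_t>r)=\bP(S_r<t),\qquad t>0,\ r\ge0.
\end{equation}
Chen \cite{Chen} showed that, for $f$ in the domain of $\sL$, the function
$u(t,x)=\bE_x f(X_{E_t})$ solves the time fractional equation
\[
\frac{d}{dt}\int_0^t w(t-s)\big(u(s,x)-f(x)\big)\,ds=\sL u(t,x),
\qquad u(0,x)=f(x).
\]
For $\phi(\lambda)=\lambda^\beta$, the left side is the Caputo derivative of order
$\beta$. The fundamental solution of this equation is therefore
\begin{equation}\label{e:p}
p(t,x,y):=\bE\,q(E_t,x,y)=\int_0^\infty q(r,x,y)\,d_r\bP(S_r\ge t).
\end{equation}

The main results of Chen, Kim, Kumagai and Wang
\cite[Theorems 1.6 and 1.8]{CKKW} are two-sided estimates of $p$ when $q$ has
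stable-like or sub-Gaussian bounds. Their proof first smooths these bounds with the
help of complete Bernstein functions and estimates their time derivatives. It then
integrates by parts in \eqref{e:p} and applies tail estimates for $S_r$ from Jain
and Pruitt \cite{JP} and Mimica \cite{Mi}. The time derivative changes sign, so
each lower bound is obtained as a difference of two terms, one of which has to be
absorbed.

Cho and Kim \cite{ChoKim} later treated wider classes of subordinators, as well as
Dirichlet boundary conditions, by means of further tail estimates. For stable
subordinators, Johnston and Kolokoltsov \cite{JK} derived estimates on
$\mathbb R^d$ from the asymptotics of stable densities, and Deng and Schilling
\cite{DS} found exact asymptotic formulas. For the related kernel
$\bE\,q(S_t,x,y)$, Cho, Kim, Song and Vondra\v{c}ek \cite[Section 2]{CKSV} combine
dyadic decompositions with tail estimates based on \cite{JP,ChoKim}.

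The purpose of this paper is to prove the estimates of \cite{CKKW}, in their full
generality, by a single change of variable. We parametrize the law of $E_t$ by the
level $s=-\log\bP(E_t>r)$ in place of the time $r$. This gives
\begin{equation}\label{e:key}
p(t,x,y)=\int_0^\infty q(R_t(s),x,y)\,e^{-s}\,ds
\qquad\text{with}\qquad
R_t(s)\simeq\frac{s}{\phi((1\vee s)/t)} .
\end{equation}
The estimate of $R_t$ needs only Markov's inequality, independence of increments,
and the probability of having no large jump. The integrand in \eqref{e:key} is
non-negative, so each lower bound for $p$ comes from restricting $s$ to one
interval. No smoothing, differentiation, integration by parts or dyadic summation
occurs, and no estimate for subordinators is quoted from the literature.

We assume throughout that there are $C_0\ge1$ and $\beta\in(0,1)$ such that
\begin{equation}\label{e:phi}
\phi(\kappa\lambda)\le C_0\kappa^{\beta}\phi(\lambda),\qquad \lambda>0,\ \kappa\ge1.
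\end{equation}
The two-sided scaling condition imposed on $\phi$ in \cite{CKKW} implies both
\eqref{e:phi} and $\nu(0,\infty)=\infty$.

The notation $f\lesssim g$ means that $f\le cg$ for a positive constant $c$
depending only on the constants in the hypotheses, and $f\simeq g$ means that
$f\lesssim g\lesssim f$. We write $f\asymp g\,e^{-h}$ if
$g\,e^{-c_1h}\lesssim f\lesssim g\,e^{-c_2h}$ for two such constants $c_1,c_2$.
Numbered constants $c_i$ are local to each proof. The symbols $\wedge$ and $\vee$
stand for minimum and maximum.

\subsection{Special case: $d$-sets}

Set $V(x,r):=\mu(B(x,r))$. The estimates are most explicit when
$V(x,r)\simeq r^d$ for some $d>0$ and, for all $r>0$ and $x,y\in M$, either
\begin{equation}\label{e:stable}
q(r,x,y)\simeq r^{-d/\alpha}\wedge\frac{r}{\rho(x,y)^{d+\alpha}}
\end{equation}
with $\alpha>0$, or
\begin{equation}\label{e:subG}
q(r,x,y)\asymp r^{-d/\alpha}
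\exp\Big(-\big(\rho(x,y)^\alpha/r\big)^{1/(\alpha-1)}\Big)
\end{equation}
with $\alpha>1$.

\begin{theorem}[{\cite[Theorem 1.3]{CKKW}}]\label{T:dset}
Assume \eqref{e:phi}, $V(x,r)\simeq r^d$, and one of \eqref{e:stable} and
\eqref{e:subG}. Let $t>0$, $x,y\in M$ and $z=\rho(x,y)$.
\begin{itemize}
\item[(i)] If $z^\alpha\phi(t^{-1})\le1$, then
\[
p(t,x,y)\simeq
\begin{cases}
\phi(t^{-1})^{d/\alpha}, & d<\alpha,\\[2pt]
\phi(t^{-1})\log\dfrac{2}{z\,\phi(t^{-1})^{1/\alpha}}, & d=\alpha,\\[8pt]
\phi(t^{-1})\,z^{\alpha-d}, & d>\alpha.
\end{cases}
\]
\item[(ii)] If $z^\alpha\phi(t^{-1})\ge1$, then
$p(t,x,y)\simeq \phi(t^{-1})^{-1}z^{-d-\alpha}$ under \eqref{e:stable}, while
\[
p(t,x,y)\asymp\phi(t^{-1})^{d/\alpha}
\exp\Big(-t\,\bar\phi_\alpha^{-1}\big((z/t)^\alpha\big)\Big)
\]
under \eqref{e:subG}. Here $\bar\phi_\alpha(\lambda):=\lambda^\alpha/\phi(\lambda)$.
\end{itemize}
\end{theorem}

In \cite{CKKW} this theorem is stated under the hypotheses of the dichotomy theorem
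of Grigor'yan and Kumagai \cite[Theorem 4.1]{GK}. These are that $M$ has relatively
compact balls and satisfies the chain condition, that $X$ comes from a regular
conservative Dirichlet form, and that $q$ has upper and lower bounds of the form
$c\,r^{-d/\alpha}F(c'\rho(x,y)r^{-1/\alpha})$, with $F\ge0$ non-increasing and
$F(s_0)>0$ for some $s_0>0$. The dichotomy theorem then gives $V(x,r)\simeq r^d$,
together with \eqref{e:subG} if the form is local and \eqref{e:stable} otherwise.
So Theorem \ref{T:dset} covers that formulation.

\subsection{General case}

Let $\Phi:[0,\infty)\to[0,\infty)$ be strictly increasing with $\Phi(0)=0$, and put
$\Phi^{-1}(r):=\inf\{u\ge0:\Phi(u)\ge r\}$. Besides \eqref{e:phi}, our standing
assumption is that for some $0<d_1\le d_2$ and $0<\alpha_1\le\alpha_2$,
\begin{equation}\label{e:scal}
\kappa^{d_1}\lesssim\frac{V(x,\kappa u)}{V(x,u)}\lesssim\kappa^{d_2},
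\qquad
\kappa^{\alpha_1}\lesssim\frac{\Phi(\kappa u)}{\Phi(u)}\lesssim\kappa^{\alpha_2}
\end{equation}
for all $x\in M$, $u>0$ and $\kappa\ge1$.

\subsubsection{{\bf Pure jump case}}
Here the hypothesis on the spatial motion is that for all $r>0$ and $x,y\in M$,
\begin{equation}\label{e:J}
q(r,x,y)\simeq\frac1{V(x,\Phi^{-1}(r))}\wedge
\frac{r}{V(x,\rho(x,y))\,\Phi(\rho(x,y))},
\end{equation}
where $r/0:=\infty$.

\begin{theorem}[{\cite[Theorem 1.6]{CKKW}}]\label{T:jump}
Assume \eqref{e:J}. Let $t>0$, $x,y\in M$ and $z=\rho(x,y)$.
\begin{itemize}
\item[(i)] If $\Phi(z)\phi(t^{-1})\le1$, then
\begin{equation}\label{e:near}
\begin{split}
p(t,x,y)&\simeq\int_{\Phi(z)\phi(t^{-1})}^2
\frac{ds}{V(x,\Phi^{-1}(s/\phi(t^{-1})))}\\
&=\phi(t^{-1})\int_{\Phi(z)}^{2/\phi(t^{-1})}\frac{dr}{V(x,\Phi^{-1}(r))}.
\end{split}
\end{equation}
For $x=y$, both sides may be infinite.
\item[(ii)] If $\Phi(z)\phi(t^{-1})\ge1$, then
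\[
p(t,x,y)\simeq\frac1{\phi(t^{-1})\,V(x,z)\,\Phi(z)}.
\]
\end{itemize}
\end{theorem}

\subsubsection{{\bf Diffusion case}}
Now let $\alpha_1>1$. Let $m(r,z)$ be a positive function of $r,z>0$,
non-increasing in $r$, such that
\begin{equation}\label{e:m}
\frac{r}{m(r,z)}\simeq\Phi\Big(\frac{z}{m(r,z)}\Big),
\end{equation}
and put $m(r,0):=0$. The hypothesis on the spatial motion is that for all $r>0$
and $x,y\in M$,
\begin{equation}\label{e:D}
q(r,x,y)\asymp\frac1{V(x,\Phi^{-1}(r))}\,e^{-m(r,\rho(x,y))}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.8]{CKKW}}]\label{T:diff}
Assume $\alpha_1>1$ and \eqref{e:D}. Let $t>0$, $x,y\in M$ and $z=\rho(x,y)$.
\begin{itemize}
\item[(i)] If $\Phi(z)\phi(t^{-1})\le1$, then \eqref{e:near} holds.
\item[(ii)] If $\Phi(z)\phi(t^{-1})\ge1$, then
\[
p(t,x,y)\asymp\frac1{V(x,\Phi^{-1}(1/\phi(t^{-1})))}\,e^{-n(t,z)},
\]
where $n$ is any positive function satisfying
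\begin{equation}\label{e:n}
\frac1{\phi(n(t,z)/t)}\simeq\Phi\Big(\frac{z}{n(t,z)}\Big),\qquad t,z>0.
\end{equation}
Such a function exists and can be taken non-increasing in $t$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) Our upper bounds for $p$ use only the upper bound for $q$, and likewise for
the lower bounds. Hence the one-sided statements in
\cite[Remarks 1.7 and 1.9]{CKKW} are also covered.

(2) Condition \eqref{e:phi} is used only to bound $R_t(s)$ from above for $s<1$,
and the off-diagonal proofs do not need that bound. Parts (ii) of Theorems
\ref{T:jump} and \ref{T:diff} therefore hold for the kernel \eqref{e:p} of every
strictly increasing subordinator, with or without drift. That the lower scaling
index of $\phi$ is irrelevant to the tail estimates was already pointed out in
\cite{ChoKim}.
\end{remark}

Section \ref{S:2} establishes \eqref{e:key} and the near-diagonal estimate common
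to both cases. Theorem \ref{T:jump} is proved in Section \ref{S:3}. Section
\ref{S:4} contains the proof of Theorem \ref{T:diff} and ends with the deduction of
Theorem \ref{T:dset}.

\section{Preliminary estimates}\label{S:2}

From now on we fix $t>0$ and $x,y\in M$; no constant will depend on them. We write
$p:=p(t,x,y)$, $q(r):=q(r,x,y)$ and
\[
z:=\rho(x,y),\qquad a:=\Phi(z),\qquad \tau:=1/\phi(t^{-1}),\qquad
v(r):=V(x,\Phi^{-1}(r)).
\]
Thus $v(a)=V(x,z)$, and parts (i) and (ii) of the theorems correspond to $a\le\tau$
and $a\ge\tau$. By \eqref{e:scal}, we have
$\Phi^{-1}(\kappa r)\lesssim\kappa^{1/\alpha_1}\Phi^{-1}(r)$ for $\kappa\ge1$.
Hence, with $\gamma:=d_2/\alpha_1$,
\begin{equation}\label{e:v}
v(r)\le v(\kappa r)\lesssim\kappa^\gamma v(r),\qquad r>0,\ \kappa\ge1.
\end{equation}
In particular, $v$ takes comparable values at comparable points, which we use
without comment. Since $\phi$ is increasing and concave with $\phi(0)=0$, we also have
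\begin{equation}\label{e:conc}
\phi(\lambda)\le\phi(\kappa\lambda)\le\kappa\phi(\lambda),\qquad \lambda>0,\ \kappa\ge1.
\end{equation}

\subsection{Quantiles of the inverse subordinator}

For $s>0$, define
\[
R(s)=R_t(s):=\inf\{r\ge0:\bP(E_t>r)\le e^{-s}\}.
\]
This function is non-decreasing. As $r\mapsto\bP(E_t>r)$ is non-increasing and
right-continuous, \eqref{e:inv} gives
\begin{equation}\label{e:equiv}
R(s)\le r\quad\Longleftrightarrow\quad\bP(S_r<t)\le e^{-s}.
\end{equation}
If $\xi$ is a standard exponential variable, then $e^{-\xi}$ is uniform on $(0,1)$,
and so $\bP(R(\xi)>r)=\bP(S_r<t)=\bP(E_t>r)$. Thus $R(\xi)$ has the law of $E_t$, and
\begin{equation}\label{e:rep}
p=\int_0^\infty q(R(s))\,e^{-s}\,ds.
\end{equation}

\begin{proposition}\label{P:R}
For all $s>0$,
\begin{equation}\label{e:R}
R(s)\simeq\frac{s}{\phi((1\vee s)/t)}.
\end{equation}
In particular, by \eqref{e:conc},
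\begin{equation}\label{e:R2}
\tau\,(1\wedge s)\lesssim R(s)\lesssim\tau s.
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{e:equiv} and the inequality $e^{-u}<1-u/2$, valid for $0<u\le1$.

(1) {\bf(Lower bound)} Let $k:=\lceil s\rceil$ and $r:=s/(4\phi(k/t))$. Markov's
inequality for the variable $1-\exp(-kS_{r/k}/t)$ gives
\[
\bP(S_{r/k}\ge t/k)\le\frac{1-e^{-r\phi(k/t)/k}}{1-e^{-1}}
\le\frac{2r\phi(k/t)}{k}=\frac{s}{2k}.
\]
Since $S_r$ is a sum of $k$ independent copies of $S_{r/k}$,
\[
\bP(S_r<t)\ge\bP(S_{r/k}<t/k)^k\ge\Big(1-\frac s{2k}\Big)^k>e^{-s}.
\]
Hence $R(s)>r$. As $k\le2(1\vee s)$, \eqref{e:conc} gives
$r\ge s/(8\phi((1\vee s)/t))$.

(2) {\bf(Upper bound for $s\ge1$)} Let $r:=2s/\phi(s/t)$. By Markov's inequality,
\[
\bP(S_r<t)\le e^{s}\,\bE e^{-sS_r/t}=e^{s-r\phi(s/t)}=e^{-s}.
\]
Hence $R(s)\le 2s/\phi(s/t)$.

(3) {\bf(Upper bound for $s<1$)} If $S_r<t$, then $S$ has no jump larger than $t$
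up to time $r$. So $\bP(S_r<t)\le e^{-rw(t)}$, and it suffices to show that
$w(t)\gtrsim\phi(1/t)$, for then $R(s)\le s/w(t)\lesssim s/\phi(1/t)$.
Fix $\delta\in(0,1)$ with $\delta^\beta\ge3C_0\delta$, which is possible because
$\beta<1$. For $0<u\le t$ we have
$1-e^{-\delta u/t}\le\delta u/t\le2\delta(1-e^{-u/t})$. Using \eqref{e:phi}, and
then splitting the integral defining $\phi(\delta/t)$ at $u=t$, we get
\[
3\delta\,\phi(1/t)\le\phi(\delta/t)\le2\delta\,\phi(1/t)+w(t).
\]
Thus $w(t)\ge\delta\phi(1/t)$.
\end{proof}

\begin{remark}
The separate ingredients above are classical. The quantile transform is a standard
device, and the splitting in step (1) is the usual chaining argument. The two
Markov inequalities are used, for instance, in \cite[Theorem 2.1(a)]{BJK} to
estimate the moments of $E_t$. The comparison of $w(t)$ with $\phi(1/t)$ under
\eqref{e:phi} is well known; cf.\ \cite[Lemma 2.1]{ChoKim}. The expression
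$s/\phi(s/t)$, with $s$ an iterated logarithm, is familiar from the law of the
iterated logarithm for inverse subordinators, which goes back to Fristedt and
Pruitt \cite{FP}. What shortens the proofs below is the use of \eqref{e:R}, at all
levels $s$, inside \eqref{e:rep}.
\end{remark}

\subsection{Near-diagonal estimates for $p(t,x,y)$}

\begin{lemma}\label{L:near}
Let $\theta:=a/\tau\le1$, and let $I:=\int_\theta^2 v(\tau s)^{-1}\,ds$ be the
integral in \eqref{e:near}.
\begin{itemize}
\item[(i)] If $q(r)\lesssim1/v(a+r)$ for all $r>0$, then $p\lesssim I$.
\item[(ii)] If for each $\eps>0$ there is a constant $c_\eps>0$ such that
$q(r)\ge c_\eps/v(a+r)$ for all $r>\eps a$, then $p\gtrsim I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $g(s):=1/v(a+\tau s)$ is non-increasing, and
$q(R(s))\lesssim g(1\wedge s)$ by \eqref{e:R2}. Therefore, by \eqref{e:rep},
\[
p\lesssim\int_0^1g(s)\,ds+g(1)\le2\int_0^1g(s)\,ds
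=2\int_\theta^{\theta+1}\frac{ds}{v(\tau s)}\le2I.
\]

(ii) For $\theta<s\le2$, \eqref{e:R2} gives $R(s)\simeq\tau s>a$, and so
$q(R(s))\gtrsim1/v(\tau s)$. Restrict the integral \eqref{e:rep} to these values of $s$.
\end{proof}

\section{Estimates for non-local spatial motions}\label{S:3}

\begin{proof}[Proof of Theorem $\ref{T:jump}$]
The minimum in \eqref{e:J} equals $1/v(r)$ for $r\ge a$ and $r/(av(a))$ for
$r\le a$. So \eqref{e:J} can be written as
\begin{equation}\label{e:J2}
q(r)\simeq\frac{1\wedge(r/a)}{v(a+r)},\qquad r>0.
\end{equation}
Part (i) is now immediate from Lemma \ref{L:near}.

For part (ii), let $a\ge\tau$. By \eqref{e:R2}, we have
$R(s)\le R(1\vee s)\lesssim\tau(1\vee s)$ for all $s>0$, and $R(s)\simeq\tau\le a$
for $1\le s\le2$. Hence \eqref{e:J2} gives
\[
q(R(s))\lesssim\frac{\tau\,(1\vee s)}{a\,v(a)}\quad(s>0),
\qquad
q(R(s))\gtrsim\frac{\tau}{a\,v(a)}\quad(1\le s\le2).
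\]
Integrating against $e^{-s}\,ds$, we obtain $p\simeq\tau/(a\,v(a))$, as claimed.
\end{proof}

\section{Estimates for local spatial motions}\label{S:4}

In this section we assume $\alpha_1>1$ and \eqref{e:D}, except in the final proof,
and we write $m(r):=m(r,z)$.

\subsection{The exponent of the spatial heat kernel}

\begin{lemma}\label{L:m}
\begin{itemize}
\item[(i)] Let $z,r,k>0$. If $r\gtrsim k\Phi(z/k)$, then $m(r)\lesssim k$. If
$r\lesssim k\Phi(z/k)$, then $m(r)\gtrsim k$.
\item[(ii)] There is a constant $b>0$ such that
$q(r)\lesssim e^{-b\,m(r)}/v(a+r)$ for all $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z=0$, part (ii) is contained in \eqref{e:D}, so let $z>0$. Put
$\Psi(k):=k\Phi(z/k)$. Then \eqref{e:m} says that $r\simeq\Psi(m(r))$, and
\eqref{e:scal} gives
\begin{equation}\label{e:Psi}
(l/k)^{\alpha_1-1}\lesssim\Psi(k)/\Psi(l)\lesssim(l/k)^{\alpha_2-1},\qquad 0<k\le l.
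\end{equation}
Since $\alpha_1>1$, it follows for all $k,l>0$ that $\Psi(k)\lesssim\Psi(l)$
implies $l\lesssim k$. This proves (i).

Also by \eqref{e:Psi}, we have
$a/r\simeq\Psi(1)/\Psi(m(r))\lesssim(1\vee m(r))^{\alpha_2-1}$. So by \eqref{e:v},
\[
\frac1{v(r)}\lesssim\frac{(1\vee m(r))^{\gamma(\alpha_2-1)}}{v(a+r)}.
\]
Insert this in the upper bound of \eqref{e:D}. The power of $1\vee m(r)$ is
absorbed by halving the constant in the exponential, and (ii) follows.
\end{proof}

\subsection{Upper and lower bounds for $p(t,x,y)$}

\begin{proof}[Proof of Theorem $\ref{T:diff}$]
(i) Lemma \ref{L:m}(ii) gives the hypothesis of Lemma \ref{L:near}(i). By Lemma
\ref{L:m}(i) with $k=1$ (or trivially, if $z=0$), the function $m(r)$ is bounded
for $r>\eps a$ by a constant depending on $\eps$. So \eqref{e:D} gives the
hypothesis of Lemma \ref{L:near}(ii), and \eqref{e:near} follows.

(ii) Put $h(k):=\phi(k/t)\Phi(z/k)$, so that \eqref{e:n} reads $h(n)\simeq1$.
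By \eqref{e:scal} and \eqref{e:conc},
\[
(l/k)^{\alpha_1-1}\lesssim h(k)/h(l)\lesssim(l/k)^{\alpha_2},\qquad 0<k\le l.
\]
Hence any two solutions of \eqref{e:n} are comparable, and it is enough to treat
one of them. The same bounds show that $n:=\sup\{k>0:h(k)\ge1\}$ lies in
$(0,\infty)$. It is a solution, because $h(2n)<1\le h(k)$ for some $k\in[n/2,n]$.
It is non-increasing in $t$, because $h(k)$ is.

Now let $a\ge\tau$. Then $h(1)=a/\tau\ge1$, so $n\ge1$. By \eqref{e:R} and
\eqref{e:n}, we have $R(n)\simeq n/\phi(n/t)\simeq n\Phi(z/n)$. Lemma \ref{L:m}(i)
therefore gives
\begin{equation}\label{e:fix}
m(R(n))\simeq n.
\end{equation}
Both bounds follow from \eqref{e:fix} and the fact that $s\mapsto m(R(s))$ is
non-increasing.

\smallskip
\noindent{\bf Upper bound.} For $s\le n$ we have $b\,m(R(s))\ge c_1n$. Since
$v(a+r)\ge v(\tau)$ for all $r$, Lemma \ref{L:m}(ii) and \eqref{e:rep} yield
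\[
p\lesssim\frac1{v(\tau)}\Big(\int_0^ne^{-c_1n}e^{-s}\,ds+\int_n^\infty e^{-s}\,ds\Big)
\le\frac{2e^{-(1\wedge c_1)n}}{v(\tau)}.
\]

\noindent{\bf Lower bound.} For $n\le s\le n+1$ we have $m(R(s))\lesssim n$. By
\eqref{e:R2} and \eqref{e:v}, we also have
$v(R(s))\lesssim n^\gamma v(\tau)\le e^{\gamma n}v(\tau)$. So \eqref{e:D} gives
$q(R(s))\gtrsim e^{-c_2n}/v(\tau)$ on this interval, and
\[
p\ge\int_n^{n+1}q(R(s))\,e^{-s}\,ds\gtrsim\frac{e^{-(1+c_2)n}}{v(\tau)}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:dset}$]
Take $\Phi(u)=u^\alpha$, so that $v(r)\simeq r^{d/\alpha}$. Then \eqref{e:stable}
is \eqref{e:J}, and \eqref{e:subG} is \eqref{e:D} with
$m(r,z)=(z^\alpha/r)^{1/(\alpha-1)}$.

If $\theta=z^\alpha/\tau\le1$, then \eqref{e:near} gives
$p\simeq\tau^{-d/\alpha}\int_\theta^2s^{-d/\alpha}\,ds$. The last integral is
comparable to $1$ if $d<\alpha$, to $\log(2/\theta^{1/\alpha})$ if $d=\alpha$, and
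to $\theta^{1-d/\alpha}$ if $d>\alpha$. This is (i).

Under \eqref{e:stable}, part (ii) is Theorem \ref{T:jump}(ii). Under
\eqref{e:subG} we have $\alpha>1$, so $\bar\phi_\alpha$ is a continuous increasing
bijection of $(0,\infty)$ by \eqref{e:conc}. The number
$n=t\,\bar\phi_\alpha^{-1}((z/t)^\alpha)$ satisfies $1/\phi(n/t)=(z/n)^\alpha$, and
Theorem \ref{T:diff}(ii) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJK} I. Bio\v{c}i\'c, S. Jin and K. Kobayashi, Sharp estimates for
incremental moments of inverse subordinators and approximation errors for
time-changed stochastic differential equations. Preprint (2026), arXiv:2611.33075.

\bibitem{Chen} Z.-Q. Chen, Time fractional equations and probabilistic
representation. \emph{Chaos Solitons Fractals} {\bf 102} (2017), 168--174.

\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Heat kernel estimates
for time fractional equations. \emph{Forum Math.} {\bf 30} (2018), 1163--1192.
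Statement numbers refer to arXiv:1708.05863.

\bibitem{ChoKim} S. Cho and P. Kim, Estimates on the tail probabilities of
subordinators and applications to general time fractional equations.
\emph{Stochastic Process. Appl.} {\bf 130} (2020), 4392--4443. arXiv:1905.00341.

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek, Heat kernel estimates
for subordinate Markov processes and their applications.
\emph{J. Differential Equations} {\bf 316} (2022), 28--93. arXiv:2103.10152.

\bibitem{DS} C.-S. Deng and R. L. Schilling, Exact asymptotic formulas for the heat
kernels of space and time-fractional equations.
\emph{Fract. Calc. Appl. Anal.} {\bf 22} (2019), 968--989. arXiv:1803.11435.

\bibitem{FP} B. E. Fristedt and W. E. Pruitt, Lower functions for increasing random
walks and subordinators. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 18} (1971), 167--182.

\bibitem{GK} A. Grigor'yan and T. Kumagai, On the dichotomy in the heat kernel two
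sided estimates. In: \emph{Analysis on Graphs and Its Applications}, Proc. Sympos.
Pure Math. {\bf 77}, Amer. Math. Soc., 2008, 199--210.

\bibitem{JP} N. C. Jain and W. E. Pruitt, Lower tail probability estimates for
subordinators and nondecreasing random walks. \emph{Ann. Probab.} {\bf 15} (1987),
75--101.

\bibitem{JK} I. Johnston and V. Kolokoltsov, Green's function estimates for time
fractional evolution equations. \emph{Fractal Fract.} {\bf 3} (2019), 36.
arXiv:1906.12157.

\bibitem{Mi} A. Mimica, Heat kernel estimates for subordinate Brownian motions.
\emph{Proc. Lond. Math. Soc.} {\bf 113} (2016), 627--648.

\end{thebibliography}

\end{document}
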